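\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}

\newcommand{\bA}{\mathbf{A}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\Con}{\mathrm{Con}}
\newcommand{\Min}{\mathrm{Min}}
\newcommand{\Tw}{\mathrm{Tw}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title[Finite supernilpotent algebras]
{Why are finite supernilpotent algebras nilpotent?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Kearnes and
Szendrei that supernilpotent congruences of finite algebras are left
and right nilpotent.
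\end{abstract}

\maketitle

\section{Introduction}

Supernilpotence was defined by Aichinger and Mudrinski \cite{AM} in
terms of Bulatov's higher commutator \cite{Bulatov}. Despite its name,
it does not imply nilpotence in general, as the examples of Moore and
Moorhead \cite{MM} and of Weinell \cite{Weinell} show. Kearnes and
Szendrei \cite[Theorem~2.7]{KS} proved that it does for congruences of
finite algebras. In this note we give a simpler proof of their
theorem, including all of its intermediate implications.

We first recall what is known. Supernilpotence implies nilpotence for
Taylor algebras, by Moorhead \cite{Moorhead}, and for algebras with an
absorbing zero, by \DJ ur\dj ev and Mudrinski \cite{DM}. Neither class
contains all finite algebras, and the proof in \cite{KS} is the only
one we know that covers them all. It shows that a supernilpotent
congruence $\beta$ has nilpotent twin groups on minimal sets, and
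deduces that $C(\beta,\theta;\delta)$ and $C(\theta,\beta;\delta)$ hold
for every covering pair of congruences $\delta\prec\theta$.

The difficulty lies in this deduction, which is divided according to
the type of $\langle\delta,\theta\rangle$ in tame congruence theory.
Centrality on traces is obtained by adapting \cite[Lemma~3.4]{ham}.
Quotients of type $\mathbf 1$ are shown to be $\beta$-regular, using
the structure of their traces and a lemma on primitive permutation
groups. The coherence results \cite[Lemmas~4.2 and 4.13]{sym} then give
left nilpotence, after which \cite[Lemmas~3.1, 3.2 and 4.14]{sym} give
the two centralizer relations.

Our proof uses none of these results and does not mention types. We
take from the nilpotence of the twin group only \emph{one pair}
$(u,v)\in\theta\setminus\delta$ whose members have the same stabilizer
modulo $\delta$. A central element supplies such a pair. Since this
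pair generates $\theta$ over $\delta$, we obtain
$C(\theta,\beta;\delta)$ directly. One application of that relation
then yields $C(\beta,\theta;\delta)$.

Several ingredients are borrowed, although we prove everything that we
use. Higher-dimensional snags and the passage through twin groups are
from \cite{KS}. Lemma~\ref{twin} is their Lemma~2.2, with essentially
their argument but without a generic polynomial, and the center of a
nilpotent group is also used in their Lemma~2.5. Lemma~\ref{minimal}
collects elementary facts of Hobby and McKenzie \cite[Chapter~2]{HM}.
The equal-stabilizer condition is a one-pair form of Kearnes's
$\beta$-regularity \cite[Definition~4.12]{sym}, and the idea that
regularity carries centrality from traces to the whole quotient is
his. His Lemmas~4.13 and 4.14, for type $\mathbf 1$, are the closest
predecessors of Lemma~\ref{central}. Twin polynomials were used to
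shorten other parts of tame congruence theory by Kiss \cite{Kiss}.

\section{From Supernilpotence to Nilpotence}

We begin with the definitions. Throughout, $\bA$ is a finite algebra,
$k\geq 1$, and congruences relate tuples coordinatewise. Juxtaposition
of functions denotes composition.

For $\alpha_1,\ldots,\alpha_n\in\Con(\bA)$, an
{\bf $\alpha_1,\ldots,\alpha_n$-matrix} is an array
\[
m(\varepsilon)=h(\ba_1^{\varepsilon_1},\ldots,\ba_n^{\varepsilon_n}),
\qquad \varepsilon\in\{0,1\}^n,
\]
where $h$ is a polynomial and $\ba_i^0,\ba_i^1$ are $\alpha_i$-related
tuples. The relation $C(\alpha_1,\ldots,\alpha_n;\delta)$ says that, in
every such matrix, if
$m(\varepsilon,0)\mathrel{\delta}m(\varepsilon,1)$ for all
$\varepsilon\in\{0,1\}^{n-1}$ other than $(1,\ldots,1)$, then the same
is true for $(1,\ldots,1)$. The commutator $[\alpha_1,\alpha_2]$ is the
least congruence $\delta$ satisfying $C(\alpha_1,\alpha_2;\delta)$.

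A congruence $\beta$ is {\bf left nilpotent} if the sequence
$\beta,[\beta,\beta],[\beta,[\beta,\beta]],\ldots$ reaches $0$, and
{\bf right nilpotent} if
$\beta,[\beta,\beta],[[\beta,\beta],\beta],\ldots$ does. It is
{\bf $k$-supernilpotent} if $C(\beta,\ldots,\beta;0)$ holds with $k+1$
copies of $\beta$. A {\bf $\beta^{[n]}$-snag} is a pair $(a,b)$ of
distinct elements such that some $n$-dimensional
$\beta,\ldots,\beta$-matrix has one entry equal to $b$ and all others
equal to $a$.

Polynomials $f,g$ of the same arity are {\bf $\beta$-twins} if
$f(\bx)=h(\bx,\bc)$ and $g(\bx)=h(\bx,\bd)$ for some polynomial $h$ and
some tuples $\bc\mathrel{\beta}\bd$. This relation is reflexive and
symmetric. It is also compatible with composition, since parameter
tuples can be concatenated.

A {\bf neighborhood} is a set $U=e(A)$, where $e$ is a unary polynomial
with $ee=e$. The {\bf twin monoid} $\Tw_\beta(\bA,U)$ consists of the
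restrictions to $U$ of those unary polynomials $A\to U$ that have a
$\beta$-twin fixing $U$ pointwise.

\begin{lm}\label{twin}
If
\begin{itemize}
\item $\beta\in\Con(\bA)$,
\item $\bA$ has no $\beta^{[k+1]}$-snags, and
\item $U$ is a neighborhood of $\bA$,
\end{itemize}
then $T=\Tw_\beta(\bA,U)$ is a permutation group on $U$ that is
nilpotent of class at most $k$.
\end{lm}

\begin{proof}
Given $t_1,\ldots,t_{k+1}\in T$, choose polynomials $h_i(x,\by_i)$ and
tuples $\bc_i^0\mathrel{\beta}\bc_i^1$ such that $h_i(x,\bc_i^0)=x$ and
$h_i(x,\bc_i^1)=t_i(x)$ on $U$. Let $w(x_1,\ldots,x_{k+1})$ be a monoid
word and let $u\in U$. Composing the $h_i$, as functions of $x$, in the
order prescribed by $w$, and then setting $x=u$, we see that
\[
m(\varepsilon)=
w(t_1^{\varepsilon_1},\ldots,t_{k+1}^{\varepsilon_{k+1}})(u)
\]
is a $\beta,\ldots,\beta$-matrix. Here $t_i^0=\id_U$ and $t_i^1=t_i$.
As there are no snags, any $2^{k+1}-1$ equal entries force the
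remaining entry to have the same value.

First take $w=x_1\cdots x_{k+1}$, with every $t_i$ equal to the same
idempotent $t\in T$. Then $m(0,\ldots,0)=u$ and every other entry is
$t(u)$. Hence $t(u)=u$ for all $u\in U$. Each element of the finite
monoid $T$ has an idempotent power, so there is an $\ell\geq2$ with
$t^\ell=\id_U$ for all $t\in T$. Thus $T$ is a permutation group.

Now let the $t_i$ be arbitrary, and let $w$ be the iterated group
commutator $[x_1,\ldots,x_{k+1}]$, with $x_i^{\ell-1}$ written for
$x_i^{-1}$. Then $m(\varepsilon)=u$ whenever some $\varepsilon_i=0$.
Hence $[t_1,\ldots,t_{k+1}](u)=u$ for all $u\in U$.
\end{proof}

For the next three lemmas, fix a covering pair $\delta\prec\theta$ in
$\Con(\bA)$, and write $\equiv$ for congruence modulo $\delta$. The
{\bf $\langle\delta,\theta\rangle$-minimal sets} are the sets that are
minimal under inclusion among the images $f(A)$ of unary polynomials
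with $f(\theta)\not\subseteq\delta$. They form a nonempty collection
$\Min_{\bA}(\delta,\theta)$. A {\bf minimal set of $\bA$} is one that
arises in this way from some covering pair.

\begin{lm}\label{minimal}
If $U\in\Min_{\bA}(\delta,\theta)$, then
\begin{enumerate}
\item[(a)] for each $(a,b)\in\theta\setminus\delta$ there is a unary
polynomial $r\colon A\to U$ with $r(a)\not\equiv r(b)$,
\item[(b)] $U$ is a neighborhood, and
\item[(c)] a unary polynomial $g\colon A\to U$ permutes $U$ whenever
$g(u)\not\equiv g(v)$ for some $\theta$-related $u,v\in U$.
\end{enumerate}
\end{lm}

\begin{proof}
Write $U=f(A)$, where $f(c)\not\equiv f(d)$ for some $(c,d)\in\theta$.
Consider the pairs $(a,b)\in\theta$ such that $r(a)\equiv r(b)$ for all
unary polynomials $r\colon A\to U$. They form an equivalence relation
preserved by all unary polynomials, that is, a congruence. It lies
between $\delta$ and $\theta$ and omits $(c,d)$, so it equals $\delta$.
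This proves (a).

Choose $r$ as in (a) for the pair $(f(c),f(d))$. Then
$rf(\theta)\not\subseteq\delta$ and $rf(A)=r(U)\subseteq U$, so
$r(U)=U$ by minimality. An idempotent power $e$ of $r$ therefore has
image $U$, which proves (b). In (c) we have
$ge(\theta)\not\subseteq\delta$ and $ge(A)=g(U)\subseteq U$, so
minimality gives $g(U)=U$.
\end{proof}

If a polynomial permutes $U$, then one of its positive powers inverts
it on $U$. It therefore preserves both $\equiv$ and $\not\equiv$ on
$U$, and permutes the classes of $\theta|_U$.

The next lemma is the only place where we use the nilpotence of the
twin group.

\begin{lm}\label{pair}
If
\begin{itemize}
\item $\beta\in\Con(\bA)$,
\item $U\in\Min_{\bA}(\delta,\theta)$, and
\item $T=\Tw_\beta(\bA,U)$ is a nilpotent permutation group on $U$,
\end{itemize}
then there are $u,v\in U$ such that $(u,v)\in\theta\setminus\delta$ and
\begin{equation}\label{stab}
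t(u)\equiv u\iff t(v)\equiv v\qquad\text{for all }t\in T.
\end{equation}
\end{lm}

\begin{proof}
By Lemma~\ref{minimal}(a), some class $N$ of $\theta|_U$ meets more
than one $\delta$-class. Let $H\leq T$ be the setwise stabilizer of
$N$. For $u,v\in N$ and $t\notin H$, both sides of \eqref{stab} are
false, so we need only consider $t\in H$.

If $H$ acts trivially on $N/\delta$, take any $u\not\equiv v$ in $N$.
Otherwise $H$ induces a nontrivial nilpotent group on $N/\delta$, and
some $z\in H$ induces a nonidentity element of its center. Choose
$u\in N$ with $v:=z(u)\not\equiv u$. For $t\in H$ we have
$t(v)=tz(u)\equiv zt(u)$, and so
\[
t(v)\equiv v\iff zt(u)\equiv z(u)\iff t(u)\equiv u.\qedhere
\]
\end{proof}

One such pair is enough for centrality on both sides.

\begin{lm}\label{central}
If
\begin{itemize}
\item $\beta\in\Con(\bA)$,
\item $U\in\Min_{\bA}(\delta,\theta)$,
\item $T=\Tw_\beta(\bA,U)$ is a permutation group on $U$, and
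\item $u,v\in U$ satisfy $(u,v)\in\theta\setminus\delta$ and
\eqref{stab},
\end{itemize}
then $C(\theta,\beta;\delta)$ and $C(\beta,\theta;\delta)$ hold.
\end{lm}

\begin{proof}
The two relations assert, respectively, that
\begin{align}
f(\ba)\equiv g(\ba)&\quad\Longrightarrow\quad f(\bb)\equiv g(\bb),
\label{right}\\
f(\ba)\equiv f(\bb)&\quad\Longrightarrow\quad g(\ba)\equiv g(\bb)
\label{left}
\end{align}
for all $\beta$-twins $f,g$ and all tuples $\ba\mathrel{\theta}\bb$. In
a counterexample to either implication, the two elements in the
conclusion form a pair in $\theta\setminus\delta$. Composing $f$ and
$g$ with the polynomial that Lemma~\ref{minimal}(a) provides for this
pair gives another counterexample. So it suffices to treat twins $f,g$
with values in $U$. We use two observations.

\smallskip
\emph{Chains.} Any two $\theta$-related tuples are joined by a chain in
which each link is either a pair of $\delta$-related tuples or has the
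form $\{\bp(u),\bp(v)\}$, for a tuple $\bp$ of unary polynomials.
Indeed, on single elements, being joined by such a chain is a
congruence that lies between $\delta$ and $\theta$ and contains
$(u,v)$, so it is $\theta$. For tuples, change one coordinate at a
time, using constant polynomials in the other coordinates. All members
of a chain are $\theta$-related.

\smallskip
\emph{Normalization.} Suppose that $g\bp(u)\not\equiv g\bp(v)$. By
Lemma~\ref{minimal}(c), the unary polynomial $g\bp$ permutes $U$, so
some positive power $r$ of $g\bp$ inverts it there. Replacing $f,g$ by
the twins $rf,rg$ neither creates nor destroys any $\delta$-relation
among their values. After this replacement,
\begin{equation}\label{normal}
g\bp|_U=\id_U,\qquad\text{and its twin }t:=f\bp\text{ has }t|_U\in T.
\end{equation}

\smallskip
We first prove \eqref{right}. Links between $\delta$-related tuples
preserve the condition $f(\bx)\equiv g(\bx)$, so it is enough to show
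that, for every $\bp$,
\[
f\bp(u)\equiv g\bp(u)\iff f\bp(v)\equiv g\bp(v).
\]
This is clear if $f\bp(u)\equiv f\bp(v)$ and $g\bp(u)\equiv g\bp(v)$.
Otherwise, by the symmetry between $f$ and $g$, we may assume that
$g\bp(u)\not\equiv g\bp(v)$, and hence that \eqref{normal} holds. The
required equivalence is then exactly \eqref{stab}.

We now prove the contrapositive of \eqref{left}. Suppose that
$g(\ba)\not\equiv g(\bb)$. A chain from $\ba$ to $\bb$ must have a link
with $g\bp(u)\not\equiv g\bp(v)$, and we may assume \eqref{normal} for
this $\bp$. Composing the twins $f\bp,g\bp$ with the twins $g,f$ shows
that
\[
(f\bp)g=tg\qquad\text{and}\qquad(g\bp)f=f
\]
are $\beta$-twins. Both take the value $t(u)$ at the tuple $\bp(u)$,
which is $\theta$-related to $\ba$ and to $\bb$. By \eqref{right}, they
agree modulo $\delta$ at $\ba$ and at $\bb$. Since $t$ permutes $U$, we
conclude that
\[
f(\ba)\equiv tg(\ba)\not\equiv tg(\bb)\equiv f(\bb).\qedhere
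\]
\end{proof}

\begin{thm}[Kearnes and Szendrei]
For a congruence $\beta$ of a finite algebra $\bA$, each of the
following conditions implies the next.
\begin{enumerate}
\item $\beta$ is $k$-supernilpotent.
\item There is no $\beta^{[k+1]}$-snag in $\bA$.
\item For every minimal set $U$ of $\bA$, the monoid $\Tw_\beta(\bA,U)$
is a permutation group on $U$ that is nilpotent of class at most $k$.
\item Every covering pair $\delta\prec\theta$ in $\Con(\bA)$ satisfies
both $C(\beta,\theta;\delta)$ and $C(\theta,\beta;\delta)$.
\item $\beta$ is left nilpotent and right nilpotent.
\end{enumerate}
\end{thm}

\begin{proof}
For $(1)\Rightarrow(2)$, suppose that some matrix exhibits a
$\beta^{[k+1]}$-snag. By interchanging $\ba_i^0$ and $\ba_i^1$ where
necessary, we can move its exceptional entry to position
$(1,\ldots,1)$. The resulting matrix violates
$C(\beta,\ldots,\beta;0)$.

Lemmas~\ref{twin} and \ref{minimal}(b) give $(2)\Rightarrow(3)$.

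For $(3)\Rightarrow(4)$, choose any $U\in\Min_{\bA}(\delta,\theta)$ and
apply Lemmas~\ref{pair} and \ref{central}.

Finally, assume (4). Every nonzero congruence $\theta$ has a lower
cover $\delta$, and both $[\beta,\theta]$ and $[\theta,\beta]$ are
contained in $\delta$. Thus the two sequences that define left and
right nilpotence decrease strictly as long as they are nonzero. Since
$\Con(\bA)$ is finite, both reach $0$, which is (5).
\end{proof}

\end{document}
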